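\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,nohead]{geometry}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Sparse Estimators and Their Maximal Risk,\\ or Hodges' Phenomenon by Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leeb and P\"otscher (2008) showed that, in linear regression, the maximal scaled risk of any sparse estimator tends to the supremum of the loss function. Their proof cites local asymptotic normality and the contiguity that follows from it. We prove the full theorem from first principles in about a page, by differentiating the density of the sample along a line segment and bounding one exponential moment. No likelihood ratio is formed, and no central limit theorem or lemma of Le Cam is used. The same computation gives a lower bound for the risk at every sample size.

\textit{AMS Subject Classifications}: Primary 62J07, 62C99; secondary 62F12

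\textit{Key words and phrases}: sparsity, oracle property, Hodges' estimator, maximal risk, contiguity, Fisher information, integrating factor
\end{abstract}

\section{Introduction}

Many estimators in common use select variables by setting some coefficients to zero. Such an estimator is called sparse if, with probability tending to one, it does so for every coefficient that truly vanishes. Hodges' estimator is the classical example. Others are least squares after consistent model selection and, when suitably tuned, the SCAD estimator of Fan and Li (2001). Leeb and P\"otscher (2008, Theorem 2.1) determined the cost of sparsity: for every nonnegative loss function, the maximal scaled risk converges to the supremum of the loss.

Their argument has two parts. The first is the observation that an estimator which returns zero suffers the loss $l(s)$ when the true parameter is $-s/\sqrt{n}$. The second is that an event which is nearly certain at the origin remains nearly certain at $-s/\sqrt{n}$. This is contiguity. It carries all the analytic work, and they obtain it by citing local asymptotic normality (Koul and Wang (1984), H\'ajek and \v{S}id\'ak (1967)). Written out, the standard route has four stages: differentiability in quadratic mean of the root density, a second-order expansion of the log-likelihood ratio, a central limit theorem for its linear term, and Le Cam's first lemma; cf.\ van der Vaart (1998, Chapters 6 and 7). The last three stages can be traded for the contiguity criterion of Oosterhoff and van Zwet (1979). One then has to prove that criterion and to verify its conditions on Hellinger distances and on the tails of the individual likelihood ratios.

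Short arguments are known in other settings. P\"otscher (2009) treats general experiments, with contiguity as an assumption. Wu and Zhou (2019) analyze a particular class of Hodges-type estimators by elementary means. For normal errors one can compute with the likelihood ratio, as in the related result of Yang (2005). More generally, the Cauchy--Schwarz inequality suffices whenever the $\chi^2$-divergence stays bounded, which is the mechanism behind the risk inequalities of Brown and Low (1996) and Duchi and Ruan (2018). The theorem in question, however, covers error densities for which this divergence is infinite at every sample size; see Section 3.

In this note we keep the first part of Leeb and P\"otscher's argument and replace all four stages of the second by two elementary inequalities. As the parameter moves along a segment, the relative rate of change of the density is the score. Where the score is at most $K$, the density can grow only by a factor $e^{K}$, and any further growth is charged to the excess of the score over $K$. The expected excess is asymptotically at most a constant times $e^{-2K}$. Since $e^{K}e^{-2K}\to0$, the theorem follows.

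Both inequalities use old devices. The first uses the integrating factor familiar from Gronwall's lemma. The idea behind it, that exponential integrability of a logarithmic derivative preserves null sets under translation, is due to Skorokhod (1974); Scheutzow and von Weizs\"acker (1998) extend it to one-parameter families of measures. Our argument is an asymptotic variant in which the score need only have two moments. The second inequality truncates before taking exponential moments, as in Fuk and Nagaev (1971). What we have not seen elsewhere is the combination of the two into a proof of the theorem, or of the contiguity behind it. Section 2 contains the proof, and Section 3 records the finite-sample bound that comes with it.

\section{Maximal Risk of Sparse Estimators}

The observations are
\[
y_t=x_t'\theta+\epsilon_t\qquad(1\le t\le n),
\]
where $\theta\in\mathbb{R}^k$ and the regressors are nonrandom, with $n^{-1}\sum_{t=1}^n x_tx_t'$ converging to a matrix $Q$. The errors are independent with a common density $f$. We assume that $f$ has a continuous derivative $\dot f$ and finite Fisher information $I=\int_{\{f>0\}}\dot f^2/f$.\footnote{Leeb and P\"otscher (2008) assume in addition that $Q$ is positive definite, that $I>0$, that $\dot f$ is absolutely continuous, and that the errors have mean zero and finite variance. We do not need these conditions.} Write $P_{n,\theta}$ and $E_{n,\theta}$ for probability and expectation under $\theta$, and $E$ for expectation over $\epsilon=(\epsilon_1,\dots,\epsilon_n)'$. Estimators and loss functions are understood to be measurable. The sparsity condition on an estimator $\hat\theta$ is that
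\begin{equation}\label{sparse}
P_{n,\theta}\bigl(\hat\theta_i=0\text{ for all $i$ with }\theta_i=0\bigr)\to1
\qquad\text{for each }\theta\in\mathbb{R}^k.
\end{equation}

Put $\psi=-\dot f/f$ where $f>0$, and $\psi=0$ elsewhere. A zero of $f$ is a minimum, so $\dot f=-\psi f$ holds everywhere. We have the usual identities
\begin{equation}\label{moments}
E\psi(\epsilon_1)^2=I,\qquad E\psi(\epsilon_1)=-\int\dot f=0.
\end{equation}
[For the last equality, $\int|\dot f|=E|\psi(\epsilon_1)|<\infty$ shows that $f$ has limits at $\pm\infty$, and these are zero because $f$ is integrable.]

\begin{theorem}[Leeb and P\"otscher (2008)]
If $\hat\theta$ satisfies \eqref{sparse}, then for every loss function $l:\mathbb{R}^k\to[0,\infty)$
\begin{equation}\label{main}
\sup_{\theta\in\mathbb{R}^k}E_{n,\theta}\,l\bigl(n^{1/2}(\hat\theta-\theta)\bigr)\to\sup_{s\in\mathbb{R}^k}l(s)
\end{equation}
as $n\to\infty$, whether the right-hand side is finite or infinite. In particular,
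\[
\sup_{\theta\in\mathbb{R}^k}E_{n,\theta}\bigl[n(\hat\theta-\theta)'(\hat\theta-\theta)\bigr]\to\infty.
\]
\end{theorem}

No continuity, symmetry, or monotonicity is asked of $l$, and $f$ is allowed to have zeros. Below, $z^+=\max(z,0)$ and $\|\cdot\|$ is the Euclidean norm.

\medskip
\noindent\textbf{Proof of Theorem 2.1:} Fix $s\in\mathbb{R}^k$, and let $\theta_n=-n^{-1/2}s$ and $A_n=\{\hat\theta\ne0\}$. Outside $A_n$ the loss at $\theta_n$ equals $l(s)$, so the maximal risk lies between $l(s)(1-P_{n,\theta_n}(A_n))$ and $\sup l$. As $s$ is arbitrary, it is enough to show that $P_{n,\theta_n}(A_n)\to0$. From \eqref{sparse} we know that $P_{n,0}(A_n)\to0$.

Let $a\in\mathbb{R}^n$ have coordinates $a_t=x_t'\theta_n$, and put
\[
p(y)=\prod_{t=1}^n f(y_t),\qquad S(y)=\sum_{t=1}^n a_t\psi(y_t).
\]
The sample has density $p(y)$ under $P_{n,0}$ and $p(y-a)$ under $P_{n,\theta_n}$. For $K\ge0$ and $0\le u\le1$, the product rule gives
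\[
\frac{d}{du}\Bigl[e^{-Ku}p(y-ua)\Bigr]
=e^{-Ku}\bigl(S(y-ua)-K\bigr)\,p(y-ua)
\le\bigl(S(y-ua)-K\bigr)^+p(y-ua).
\]
For every $u$, the last expression is nonnegative and has integral $E(S(\epsilon)-K)^+$ over $y\in\mathbb{R}^n$. Integrating over $u\in[0,1]$ and $y\in A_n$, we therefore get by Tonelli's theorem
\begin{equation}\label{shift}
e^{-K}P_{n,\theta_n}(A_n)\le P_{n,0}(A_n)+E(S(\epsilon)-K)^+.
\end{equation}

To bound the last term, write $\xi_t=a_t\psi(\epsilon_t)$ as $\min(\xi_t,\frac12)+(\xi_t-\frac12)^+$. Since $z^+\le e^{2z}$,
\[
(S(\epsilon)-K)^+\le e^{-2K}\prod_{t=1}^n e^{\min(2\xi_t,1)}+\sum_{t=1}^n(\xi_t-\tfrac12)^+.
\]
For all real $z$ we have $e^{\min(z,1)}\le1+z+z^2$ and $(z-\frac12)^+\le z^2\mathbf{1}(z>\frac12)$.\footnote{For the first inequality, use $e^z\le1+z+z^2/2$ if $z\le0$, use $e^z\le1+z+(e-2)z^2$ if $0\le z\le1$, and use $e<3$ if $z>1$. The second follows from $(z-\frac12)^2\ge0$.} The factors in the product are independent, and by \eqref{moments} the $t$-th has mean at most $1+4Ia_t^2\le e^{4Ia_t^2}$. Hence
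\begin{equation}\label{tail}
E(S(\epsilon)-K)^+\le e^{4I\|a\|^2-2K}+\delta(a),
\end{equation}
where
\[
\delta(a)=\|a\|^2\,E\Bigl[\psi(\epsilon_1)^2\,\mathbf{1}\bigl(|\psi(\epsilon_1)|\max_t|a_t|>\tfrac12\bigr)\Bigr].
\]

Now let $n\to\infty$. The averages $\|a\|^2=n^{-1}\sum_{t=1}^n(x_t's)^2$ converge to $s'Qs$. Their convergence forces $(x_n's)^2/n\to0$, and hence $\max_t a_t^2=\max_{t\le n}(x_t's)^2/n\to0$. Thus $\delta(a)\to0$ by dominated convergence, and \eqref{shift} and \eqref{tail} give
\[
\limsup_{n\to\infty}P_{n,\theta_n}(A_n)\le e^{4Is'Qs-K}.
\]
Letting $K\to\infty$ finishes the proof.\hfill$\blacksquare$

\medskip
The proof uses \eqref{sparse} only at the origin, and it evaluates the risk only at the points $-n^{-1/2}s$. It therefore also gives Leeb and P\"otscher's local form of the theorem, in which $\theta$ ranges over $\|\theta\|<\rho_n$ with $n^{1/2}\rho_n\to\infty$.

In showing that $P_{n,\theta_n}(A_n)\to0$ we used nothing about the events except $P_{n,0}(A_n)\to0$. Contiguity has thus been proved along the way. This is no detour, because for $k=1$ the theorem itself implies contiguity. Indeed, given any events with $P_{n,0}(A_n)\to0$, the estimator $\hat\theta=y_1\mathbf{1}(A_n)$ satisfies \eqref{sparse}. Let $l$ be the indicator of the single point $s$. Since $y_1$ has a density, the risk equals $1-P_{n,\theta_n}(A_n)$ at $\theta_n$ and zero at every other parameter. Then \eqref{main} says exactly that $P_{n,\theta_n}(A_n)\to0$.

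\section{A Finite Sample Bound on the Risk}

No limit was taken in deriving \eqref{shift} and \eqref{tail}. They hold for every $n$, every event $A$, and every $\theta$, with $a=X\theta$, where $X$ is the matrix with rows $x_t'$. Writing $b=P_{n,0}(A)+\delta(X\theta)$, they state that $P_{n,\theta}(A)\le e^Kb+e^{4I\|X\theta\|^2-K}$ for all $K\ge0$. It follows that
\begin{equation}\label{finite}
P_{n,\theta}(A)\le2e^{2I\|X\theta\|^2}\bigl(P_{n,0}(A)+\delta(X\theta)\bigr)^{1/2}.
\end{equation}
[If $0<b\le1$, choose $e^K=e^{2I\|X\theta\|^2}b^{-1/2}$. If $b=0$, let $K\to\infty$. If $b>1$, the bound is trivial.] Taking $A=\{\hat\theta\neq0\}$, we find that every estimator, sparse or not, satisfies
\[
E_{n,\theta}\,l\bigl(n^{1/2}(\hat\theta-\theta)\bigr)\ge
l(-n^{1/2}\theta)\Bigl[1-2e^{2I\|X\theta\|^2}\bigl(P_{n,0}(\hat\theta\ne0)+\delta(X\theta)\bigr)^{1/2}\Bigr].
\]

When $\psi$ is bounded, as for logistic or Student errors, the term $\delta(X\theta)$ is zero as soon as $\max_t|x_t'\theta|\,\sup|\psi|\le\frac12$. In general it cannot be dropped. Let $f(z)=c(7-z^2)^2$ for $|z|\le\sqrt7$ and $f(z)=0$ otherwise, where $c$ is the normalizing constant. This density has mean zero, variance one, and a Lipschitz derivative, and $\dot f(z)^2/f(z)=16cz^2$ for $|z|<\sqrt7$. It thus meets all of Leeb and P\"otscher's assumptions. Yet whenever $X\theta\ne0$, each of $P_{n,\theta}$ and $P_{n,0}$ gives positive probability to a null set of the other. So \eqref{finite} would be false without $\delta(X\theta)$. For the same reason the $\chi^2$- and Kullback--Leibler divergences are infinite in both directions, and a bound on either of them cannot give Theorem 2.1 in full.

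\section{Conclusion}

The risk theorem for sparse estimators needs only that events of small probability keep small probability under a shift of order $n^{-1/2}$. Local asymptotic normality delivers this by first finding the limit law of the likelihood ratio, which is much more than the theorem requires. The crude bounds \eqref{shift} and \eqref{tail} are enough. They involve only the score, which in a regression model is already a sum of independent centered variables and has the same distribution all along the segment. Consequently there is nothing to expand, and zeros of the error density need no separate treatment.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Brown, L.~D. \& M.~G. Low (1996): A constrained risk inequality with applications to nonparametric functional estimation. \emph{Annals of Statistics} 24, 2524--2535.

Duchi, J.~C. \& F. Ruan (2018): A constrained risk inequality for general losses. arXiv:1804.08116.

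Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348--1360.

Fuk, D.~Kh. \& S.~V. Nagaev (1971): Probability inequalities for sums of independent random variables. \emph{Theory of Probability and Its Applications} 16, 643--660.

H\'ajek, J. \& Z. \v{S}id\'ak (1967): \emph{Theory of Rank Tests}. New York: Academic Press.

Koul, H.~L. \& W. Wang (1984): Local asymptotic normality of randomly censored linear regression model. \emph{Statistics \& Decisions}, Supplement Issue No.~1, 17--30.

Leeb, H. \& B.~M. P\"otscher (2008): Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{Journal of Econometrics} 142, 201--211. arXiv:0704.1466.

Oosterhoff, J. \& W.~R. van Zwet (1979): A note on contiguity and Hellinger distance. In: J.~Jure\v{c}kov\'a (ed.), \emph{Contributions to Statistics: Jaroslav H\'ajek Memorial Volume}, 157--166. Dordrecht: Reidel.

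P\"otscher, B.~M. (2009): Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\=a} 71-A, 1--18. arXiv:0711.1036.

Scheutzow, M. \& H. von Weizs\"acker (1998): Which moments of a logarithmic derivative imply quasiinvariance? \emph{Documenta Mathematica} 3, 261--272.

Skorokhod, A.~V. (1974): \emph{Integration in Hilbert Space}. Berlin: Springer-Verlag.

Van der Vaart, A.~W. (1998): \emph{Asymptotic Statistics}. Cambridge: Cambridge University Press.

Wu, X. \& X. Zhou (2019): On Hodges' superefficiency and merits of oracle property in model selection. \emph{Annals of the Institute of Statistical Mathematics} 71, 1093--1119. arXiv:1608.03081.

Yang, Y. (2005): Can the strengths of AIC and BIC be shared? A conflict between model identification and regression estimation. \emph{Biometrika} 92, 937--950.

\endgroup

\end{document}
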